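\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\tto}{\rightrightarrows}
\newcommand{\G}{\varGamma}
\newcommand{\V}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\medskip\noindent\textit{(#1)}\ }

\title{A short proof of the fast convergence and extension theorems
for multiplicative connections on proper Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trentinaglia proved that on a proper Lie groupoid recursive averaging turns a
nearly multiplicative connection into a multiplicative one, and deduced a
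relative extension theorem for multiplicative connections along invariant
submanifolds. We give short, self-contained proofs of both results, with the
original hypotheses and constants. Smooth convergence is obtained from uniform
convergence by interpolation, without differentiating the multiplicativity
defect. The extension theorem rests on the observation that a single averaging
removes the defect along the submanifold, so that no stratification is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

A connection on a Lie groupoid is \emph{multiplicative}, or a \emph{Cartan
connection}, if its horizontal distribution is a subgroupoid of the tangent
groupoid \cite{Blaom,CSS}. Such connections need not exist, even on compact
groupoids: on the pair groupoid of a manifold they amount to absolute
parallelisms. In \cite{T14} Trentinaglia showed that for proper groupoids the
existence problem can be treated one orbit dimension at a time. The main result
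of that paper is an extension theorem (Theorem~\ref{thm:ext} below). It depends
on two convergence theorems for an averaging iteration, one for
pseudo-representations and one for connections (Theorems~\ref{thm:A}
and~\ref{thm:B}). The theory was later reorganized in \cite{T22}, where the
extension theorem is Theorem~2.3 and is derived from an intermediate result
whose proof fills most of two sections. For continuous pseudo-representations a
short convergence proof is given in \cite{T24}; derivatives and connections are
outside the scope of that paper.

Our purpose is to prove all three theorems by a short argument. Compared with
\cite{T14}, there are three simplifications.
\begin{enumerate}
\def\labelenumi{(\alph{enumi})}
\item Pseudo-representations and connections are handled together, as sections
of an affine bundle with an associative product. One computation of a few lines
replaces the background connections and cocycle equations, and no second
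convergence proof is needed.
\item We never estimate a derivative of the defect. By the chain rule alone,
each derivative of the iterates grows at most exponentially. Their increments
decay doubly exponentially in the uniform norm. Taylor's formula turns these two
facts into $C^\infty$ convergence. This replaces the coupled $C^r$ recursions of
\cite[\S\S5--6]{T14} and the calculus of norms that supports them.
\item A connection that induces a multiplicative one along an invariant
submanifold becomes, after one averaging, multiplicative there in the normal
directions too. The extension theorem then needs just one application of the
convergence theorem, with any Haar system, and no induction over strata.
\end{enumerate}
The averaging operator and the quadratic identity behind its convergence are
Trentinaglia's, and the tools in (a) and (b) are known from other contexts.
Sources are indicated at the beginning of each section. No result of
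\cite{T14,T22,T24} is assumed. The statements are collected in
\S\ref{sec:outline} and proved in \S\S\ref{sec:avg}--\ref{sec:ext}.

\subsection*{General conventions}

Manifolds are smooth, Hausdorff and second countable. Submanifolds are embedded,
but they need not be closed and their components may differ in dimension.
Throughout, $\G\tto M$ is a \emph{proper} Lie groupoid, meaning that
$(t,s):\G\to M\times M$ is a proper map. We write $\G_2$ for the manifold of
pairs $(g,h)$ with $sg=th$. For $B\subset M$ we put
$\G|B=s^{-1}(B)\cap t^{-1}(B)$ and $\G B=t(s^{-1}(B))$, and call $B$
\emph{invariant} if $\G B=B$. If $B$ is compact, so is $\G|B$. If $B$ is open,
$\G|B\tto B$ is again a proper Lie groupoid. The \emph{$C^\infty$ topology} is
that of uniform convergence of all derivatives on compact sets. A complex vector
bundle is treated as a real one; this is harmless, because averages and limits
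preserve complex linearity.

\section{Outline}\label{sec:outline}

A \emph{pseudo-representation} of $\G$ on a vector bundle $E\to M$ is a smooth
family of linear maps $\lambda_g:E_{sg}\to E_{tg}$. It is \emph{unital} if
$\lambda_{1_x}=\id$ for all $x$, and a \emph{representation} if moreover
$\lambda_{gh}=\lambda_g\lambda_h$. A \emph{connection} is a smooth family of
linear maps $\eta_g:T_{sg}M\to T_g\G$ with $Ts\circ\eta_g=\id$. Its
\emph{effect} is the pseudo-representation $\lambda_g=Tt\circ\eta_g$ on $TM$.
The connection is \emph{non-degenerate} if every $\lambda_g$ is invertible,
\emph{unital} if $\eta_{1_x}=T_x1$ for all $x$, and \emph{multiplicative} if it
is unital and
\[
 \eta_{gh}v=\eta_g(\lambda_hv)\cdot\eta_hv
\]
holds in the tangent groupoid $T\G\tto TM$ for all $(g,h)\in\G_2$ and
$v\in T_{sh}M$.

\subsection*{Averaging}

A \emph{normalized Haar system} is a family of probability measures $\nu_x$ on
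the fibers $t^{-1}(x)$ with the following two properties.
\begin{enumerate}
\def\labelenumi{(\Alph{enumi})}
\item We have $\nu_x=(\chi\circ s)\mu_x$, where $\mu$ is a smooth positive
density along the $t$-fibers and $\chi\geq0$ is a smooth function on $M$ whose
support $P$ meets $\G K$ in a compact set for every compact $K\subset M$.
\item Left translation by any arrow $g$ carries $\nu_{sg}$ to $\nu_{tg}$.
\end{enumerate}
Such systems exist (Appendix~\ref{sec:haar}). We write $dk$ for $d\nu_x(k)$. For
compact $K$, the set
$t^{-1}(K)\cap s^{-1}(P)=(t,s)^{-1}\bigl(K\times(P\cap\G K)\bigr)$ is compact.
Thus
\begin{equation}\label{eq:proper}
 t:s^{-1}(P)\to M\quad\text{is a proper map,}
\end{equation}
and integrals of smooth integrands depend smoothly on parameters. The
\emph{averages} of an invertible pseudo-representation $\lambda$ and of a
non-degenerate connection $\eta$ with effect $\lambda$ are
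\begin{equation}\label{eq:averages}
 \hat\lambda_g=\int_{tk=sg}\lambda_{gk}\lambda_k^{-1}\,dk,\qquad
 \hat\eta_gv=\int_{tk=sg}\eta_{gk}(\lambda_k^{-1}v)\cdot
   \bigl(\eta_k(\lambda_k^{-1}v)\bigr)^{-1}dk .
\end{equation}
The \emph{averaging iterates} of $\eta$ are $\eta^{(0)}=\eta$ and
$\eta^{(i+1)}=\widehat{\eta^{(i)}}$, and similarly for $\lambda$.

\subsection*{Fast convergence}

Given a unital $\lambda$, a set $B\subset M$ and a metric on $E|B$, put
\begin{equation}\label{eq:bc}
 b=\sup_{g\in\G|B}\max(1,\|\lambda_g\|),\qquad
 c=\sup_{(g,h)\in(\G|B)_2}\|\lambda_{gh}-\lambda_g\lambda_h\|,
\end{equation}
using operator norms. (By unitality, the $1$ matters only when $E|B=0$.)

\begin{defn}[{\cite[Definition~1.5]{T14}}]\label{def:near}
A unital pseudo-representation is a \emph{near representation} if $M$ is covered
by invariant open sets $U$ such that $c\leq\frac19b^{-2}$ over $U$ for some
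smooth metric on $E|U$. A unital connection is \emph{nearly effective} if its
effect is a near representation.
\end{defn}

\begin{thm}[Fast Convergence Theorem A; {\cite[Theorem~1.6]{T14}}]\label{thm:A}
For any normalized Haar system, the averaging iterates of a near representation
are all defined, and they converge in the $C^\infty$ topology to a
representation.
\end{thm}

\begin{thm}[Fast Convergence Theorem B; {\cite[Theorem~1.7]{T14}}]\label{thm:B}
For any normalized Haar system, the averaging iterates of a nearly effective
connection are all defined, and they converge in the $C^\infty$ topology to a
multiplicative connection.
\end{thm}

Both theorems are proved in \S\ref{sec:conv}. The proof also gives the rate: on
any compact set and for any $r$, the $C^r$ distance from the $i$-th iterate to
the limit is $O(\theta^{2^i})$ for some $\theta<1$.

\subsection*{Applications}

Let $Z\subset M$ be an invariant submanifold. Then $\G|Z=s^{-1}(Z)$ is a
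submanifold of $\G$, and a connection $\eta$ maps $T_{sg}Z$ into $T_g(\G|Z)$ for
$g\in\G|Z$. The resulting connection on $\G|Z\tto Z$ is said to be
\emph{induced} by $\eta$ along $Z$.

\begin{thm}[{\cite[Theorem~1.8]{T14}}]\label{thm:ext}
Let $C\subset M$ be closed and invariant, let $U\supset C$ be open, and let
$Z\subset M$ be an invariant submanifold. Let $\varPhi$ and $\varTheta$ be
multiplicative connections on $\G|U$ and $\G|Z$ respectively, and assume that
$\varPhi$ induces $\varTheta$ along $Z\cap U$. Then for some open
$V\supset C\cup Z$ there is a multiplicative connection on $\G|V$ that induces
$\varTheta$ along $Z$ and equals $\varPhi$ over an open neighborhood of $C$
contained in $U\cap V$.
\end{thm}

The proof occupies \S\ref{sec:ext}. In the reduction to the regular case
described in \cite{T14}, one takes for $Z$ the union of the orbits of a given
dimension, and for $C$ the union of those of smaller dimension.

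\section{The averaging operator}\label{sec:avg}

The two formulas \eqref{eq:averages} are instances of a single one. To write it
down we use the \emph{fat category} of Gracia-Saz and Mehta \cite{GM} (see also
\cite{Obster}), and we verify the few rules that we need. Lemma~\ref{lem:id} is
a common form of the identities in \cite[4.2 and 6.1]{T14}.

Let $\V\tto E$ be a \emph{VB-groupoid} over $\G\tto M$. This is a Lie groupoid
such that $\V\to\G$ and $E\to M$ are vector bundles, the structure maps are
vector bundle morphisms covering those of $\G$, and each $s:\V_g\to E_{sg}$ is
onto. Only the two cases of Example~\ref{ex:two} will be needed.

A \emph{lift} of $g\in\G$ is a linear map $\xi:E_{sg}\to\V_g$ with
$s\circ\xi=\id$. Its \emph{effect} is $\lambda(\xi)=t\circ\xi:E_{sg}\to E_{tg}$.
The lifts of $g$ form an affine space $J_g$, and these spaces form an affine
bundle $J\to\G$. For $\xi\in J_g$ and $\zeta\in J_h$ with $sg=th$, define
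$\xi\zeta\in J_{gh}$ by
\[
 (\xi\zeta)v=\xi(\lambda(\zeta)v)\cdot\zeta v .
\]
Then $\lambda(\xi\zeta)=\lambda(\xi)\lambda(\zeta)$. The product is associative
because that of $\V$ is, and the unit maps $E_x\to\V_{1_x}$ are its units
$\mathbf 1_x$. It is affine in each factor, because the multiplication of $\V$
is linear. A lift is invertible exactly when its effect is, and then
$\xi^{-1}v=\bigl(\xi(\lambda(\xi)^{-1}v)\bigr)^{-1}$. So the invertible lifts
form an open set $J^\times\subset J$, on which inversion is smooth.

Put $A_x=\ker(s:\V_{1_x}\to E_x)$, and let $\rho:A\to E$ be the restriction of
$t$. We identify $\ker(s:\V_g\to E_{sg})$ with $A_{tg}$ by
$w\mapsto w\cdot0_{g^{-1}}$. The difference of two lifts of $g$ thereby becomes
an element of $\Hom(E_{sg},A_{tg})$, and
\begin{equation}\label{eq:rules}
 \lambda(\xi)-\lambda(\xi')=\rho\,(\xi-\xi'),\qquad
 \xi\zeta-\xi'\zeta=(\xi-\xi')\,\lambda(\zeta).
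\end{equation}
The first rule is clear. For the second, linearity of the multiplication gives
\[
 (\xi\zeta)v-(\xi'\zeta)v=\bigl(\xi(\lambda(\zeta)v)-\xi'(\lambda(\zeta)v)\bigr)\cdot0_h ,
\]
and $0_h\cdot0_{(gh)^{-1}}=0_{g^{-1}}$.

A \emph{splitting} is a smooth section $\eta$ of $J$. Its effect is the
pseudo-representation $\lambda_g=\lambda(\eta_g)$. We call $\eta$ \emph{unital}
if $\eta_{1_x}=\mathbf 1_x$, \emph{non-degenerate} if its values lie in
$J^\times$, and \emph{multiplicative} if it is unital and its \emph{defect}
\[
 R(g,h)=\eta_{gh}-\eta_g\eta_h
\]
vanishes. Note that $\rho R(g,h)=\lambda_{gh}-\lambda_g\lambda_h$. The
\emph{average} of a non-degenerate splitting is the unital splitting
\begin{equation}\label{eq:avg}
 \hat\eta_g=\int_{tk=sg}\eta_{gk}\eta_k^{-1}\,dk ,
\end{equation}
the integral being a barycenter in the affine space $J_g$.

\begin{exmp}\label{ex:two}
(i) Let $\V_g=E_{tg}\oplus E_{sg}$, with $(u,v)\cdot(v,w)=(u,w)$. Then
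$J_g=\Hom(E_{sg},E_{tg})$, the product is composition, and splittings are
pseudo-representations on $E$.

(ii) Let $\V\tto E$ be $T\G\tto TM$. Then splittings are connections, and $A$ is
the Lie algebroid of $\G$, with anchor $\rho$.

In these two cases \eqref{eq:avg} gives the two formulas \eqref{eq:averages}.
\end{exmp}

\begin{lem}\label{lem:id}
Let $\eta$ be a non-degenerate splitting, let $\hat R$ be the defect of
$\hat\eta$, and put
\[
 \Delta(g,k)=\eta_{gk}\eta_k^{-1}-\eta_g=R(g,k)\lambda_k^{-1}.
\]
Then
\begin{align}
 \hat\eta_g-\eta_g&=\int_{tk=sg}\Delta(g,k)\,dk,\label{eq:step}\\
 \hat R(g,h)&=\int_{tk=sh}\bigl[\Delta(g,hk)-(\hat\eta_g-\eta_g)\bigr]\,
   \rho\Delta(h,k)\,dk.\label{eq:cov}
\end{align}
\end{lem}

\begin{proof}
The two expressions for $\Delta$ agree by \eqref{eq:rules}, and \eqref{eq:step}
restates \eqref{eq:avg}. For $tk=sh$ put $X_k=\eta_{ghk}\eta_{hk}^{-1}\in J_g$
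and $Y_k=\eta_{hk}\eta_k^{-1}\in J_h$. The barycenters of $X_k$, $Y_k$ and
$X_kY_k$ are $\hat\eta_g$ (by left invariance), $\hat\eta_h$ and
$\hat\eta_{gh}$. Hence
\[
 \hat R(g,h)=\int(X_kY_k-\hat\eta_gY_k)\,dk
 =\int(X_k-\hat\eta_g)\,\lambda(Y_k)\,dk .
\]
Since $X_k-\hat\eta_g$ has integral zero, we may replace $\lambda(Y_k)$ by
$\lambda(Y_k)-\lambda_h=\rho\Delta(h,k)$. This is \eqref{eq:cov}.
\end{proof}

\section{Basic recursive estimates}\label{sec:est}

The correction of almost homomorphisms by a quadratically convergent averaging
goes back to Grove, Karcher and Ruh \cite{GKR}; see also Kazhdan \cite{Kazhdan}
and, for groupoids, Zung \cite{Zung}. The uniform estimates below are
essentially those of \cite[\S4]{T14} and \cite{T24}. We keep track of one more
quantity, so as to cover connections.

As in \cite{T14}, call $B\subset M$ \emph{adjusted} if $P\cap\G B\subset B$. In
that case, for $g\in\G|B$ the integral \eqref{eq:avg} involves only arrows $k$
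and $gk$ in $\G|B$.

\begin{lem}\label{lem:adj}
\textup{(a)} Every compact $K\subset M$ lies in a compact adjusted subset of
$\G K$.
\textup{(b)} Every open neighborhood $W$ of an invariant set $C$ contains an
adjusted open neighborhood of $C$.
\end{lem}

\begin{proof}
For (a), take $K\cup(P\cap\G K)$. For (b), the invariant set
$F=\G(P\smallsetminus W)$ is closed by \eqref{eq:proper}, and it misses $C$.
Take $W\smallsetminus F$. An orbit that meets this set misses $F$, so its points
in $P$ lie in $W\smallsetminus F$.
\end{proof}

Fix any metric on $A$. Given a unital splitting $\eta$, a compact adjusted set
$B$ and a metric on $E|B$, let $b$ and $c$ be as in \eqref{eq:bc}, and let $e$
be the maximum of $\|R\|$ on $(\G|B)_2$. Let $\hat b,\hat c,\hat e$ be the same
quantities for $\hat\eta$.

\begin{lem}\label{lem:onestep}
Suppose that $b^2c\leq\frac19$. Then $\eta_g$ is invertible for $g\in\G|B$. If
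$\eta$ is non-degenerate, so that $\hat\eta$ is defined, then
\[
 \max_{\G|B}\|\hat\eta-\eta\|\leq\tfrac98be,\qquad
 \hat b^2\hat c\leq4(b^2c)^2,\qquad
 \hat b^2\hat e\leq4(b^2c)(b^2e).
\]
\end{lem}

\begin{proof}
We have $c\leq\frac19$, since $b\geq1$. For $g\in\G|B$ and $v\in E_{sg}$,
unitality gives
\[
 |v|\leq|\lambda_{g^{-1}}\lambda_gv|+c|v|\leq b|\lambda_gv|+\tfrac19|v| .
\]
So $\lambda_g$, and likewise $\lambda_{g^{-1}}$, is injective. Hence $\lambda_g$
is invertible, with $\|\lambda_g^{-1}\|\leq\frac98b$. It follows that
$\|\Delta\|\leq\frac98be$ and $\|\rho\Delta\|\leq\frac98bc$ on $(\G|B)_2$. From
\eqref{eq:step}, \eqref{eq:cov} and their composites with $\rho$ we read off
\[
 \|\hat\eta-\eta\|\leq\tfrac98be,\quad
 \hat b\leq b+\tfrac98bc\leq\tfrac98b,\quad
 \hat e\leq2(\tfrac98)^2b^2ce,\quad
 \hat c\leq2(\tfrac98)^2b^2c^2 .
\]
It remains to note that $2(\frac98)^4<4$.
\end{proof}

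\begin{prop}\label{prop:C0}
Let $\eta$ be a unital splitting whose effect is a near representation. Then all
its averaging iterates $\eta^{(i)}$ are defined, and they converge pointwise to
a multiplicative section of $J$. Moreover, every arrow is interior to a set
$\G|B$, with $B$ compact and adjusted, such that
\begin{enumerate}
\def\labelenumi{\textup{(\roman{enumi})}}
\item $\max_{\G|B}\|\eta^{(i+1)}-\eta^{(i)}\|=O\bigl((4/9)^{2^i}\bigr)$;
\item the values of all the $\eta^{(i)}$ on $\G|B$ lie in one compact subset of
$J^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the compact adjusted sets $B$ that lie in one of the invariant open
sets of Definition~\ref{def:near}, each with the metric provided there. They
satisfy $b^2c\leq\frac19$. By Lemma~\ref{lem:adj}(a), any two composable arrows
are interior to $\G|B$ for some such $B$. By Lemma~\ref{lem:onestep} and
induction on $i$, the iterate $\eta^{(i)}$ is defined, its quantities
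$b_i,c_i,e_i$ satisfy $b_i^2c_i\leq\frac19$ for each such $B$, and it is
therefore non-degenerate.

Fix $B$, and put $q_i=4b_i^2c_i$ and $p_i=b_i^2e_i$. The lemma says that
$q_{i+1}\leq q_i^2$ and $p_{i+1}\leq q_ip_i$. Since $q_0\leq4/9$, we get
\[
 q_i\leq(4/9)^{2^i},\qquad p_i\leq p_0\,(4/9)^{2^i-1}.
\]
As $e_i\leq b_ie_i\leq p_i$, this proves (i) and shows that $e_i\to0$. So the
iterates converge uniformly on $\G|B$ to a continuous section $\eta^{(\infty)}$,
which is unital and has zero defect. In particular its values are invertible.
The map $(i,g)\mapsto\eta^{(i)}_g$ is thus continuous from the compact space
$(\mathbb N\cup\{\infty\})\times\G|B$ to $J^\times$, which proves (ii).
\end{proof}

\section{Fast convergence theorems A and B}\label{sec:conv}

In \cite[\S\S5--6]{T14}, as in Zung's work \cite{Zung}, smooth convergence is
proved by estimating the derivatives of the defect, by induction on their order.
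We use instead a crude bound on the derivatives of the iterates, followed by
Landau's interpolation argument \cite{Landau}. Playing a fast decay against a
slow growth in this way is standard in rapidly convergent iteration schemes
\cite{Moser}. Lemma~\ref{lem:interp} is an analogue, for sequences, of the
criterion for a moderate net to be negligible in Colombeau's theory
\cite[Theorem~1.2.3]{GKOS}.

Let $\eta$ and $B$ be as in Proposition~\ref{prop:C0}, and put $K=\G|B$. Choose
finitely many compact sets $Q_\alpha\subset\G$ whose interiors cover $K$, each
inside a coordinate chart over which $J$ is trivialized as an affine bundle. For
a splitting $\sigma$ and $r\geq1$, let $N_r(\sigma)$ be the least $T\geq1$ such
that, for every $\alpha$, the components of $\sigma$ in the $\alpha$-th chart
satisfy
\[
 |\partial^\beta\sigma|\leq T^{|\beta|}\quad\text{on }K\cap Q_\alpha,
 \qquad1\leq|\beta|\leq r .
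\]

\begin{lem}\label{lem:growth}
For each $r$ there is a constant $\kappa$ such that
$N_r(\eta^{(i+1)})\leq\kappa N_r(\eta^{(i)})$ for all $i$.
\end{lem}

\begin{proof}
Write $\sigma=\eta^{(i)}$ and $T=N_r(\sigma)$. By compactness, it suffices to
bound the derivatives of $\hat\sigma$ in the $\alpha$-th chart at the points of
$K$ close to a given $g_0\in K\cap Q_\alpha$.

The arrows $k$ with $tk=sg_0$ and $sk\in P$ form a compact set. For each of
them, $k$ and $g_0k$ lie in $K$, hence in the interiors of some of the sets
$Q_{\alpha'}$. The projection $(g,k)\mapsto g$ is a submersion $\G_2\to\G$, so
near $(g_0,k)$ there are coordinates $(x,y)$ on $\G_2$ in which $x$ stands for
the coordinates of $g$. We take their domain so small that the second arrow
$k(x,y)$ and the product $m(x,y)$ stay in those interiors. By \eqref{eq:proper}
and a partition of unity, $\hat\sigma$ is given near $g_0$ by a finite sum of
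integrals
\[
 \int\phi(x,y)\,F\bigl(x,y,\sigma(m(x,y)),\sigma(k(x,y))\bigr)\,dy .
\]
Here $F$ is the coordinate expression of the smooth map
$(\xi,\zeta)\mapsto\xi\zeta^{-1}$, and $\phi$ is smooth, with compact support
contained in $\{sk\in P\}$. None of $\phi,F,m,k$ depends on $i$.

If $x$ represents a point of $K$ and $(x,y)\in\supp\phi$, then $m(x,y)$ and
$k(x,y)$ lie in $K$, because $B$ is adjusted. By Proposition~\ref{prop:C0}(ii),
the arguments of $F$ then stay in a compact subset of its domain that does not
depend on $i$. Now differentiate the integrand $j$ times in $x$, where
$1\leq j\leq r$. By the chain rule we obtain a finite sum of terms. Each is a
coefficient made of derivatives of $\phi,F,m,k$, which is bounded independently
of $i$, times a product of derivatives of $\sigma$ whose orders are positive and
add up to at most $j$. Such a product is bounded by $T^j$. So the derivatives of
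$\hat\sigma$ of order $j$ are bounded by $\kappa T^j\leq(\kappa T)^j$, for some
$\kappa\geq1$ independent of $i$.
\end{proof}

\begin{lem}\label{lem:interp}
Let $f_i$ be smooth functions on a closed cube $Q\subset\mathbb R^n$. Suppose
that $\max|f_i|=O(\theta^{2^i})$ for some $0<\theta<1$, and that for each
$\beta$ the sequence $\max|\partial^\beta f_i|$ grows at most exponentially in
$i$. Then for each $\beta$ there is $\theta_\beta<1$ such that
$\max|\partial^\beta f_i|=O(\theta_\beta^{2^i})$.
\end{lem}

\begin{proof}
It is enough to treat a first derivative $\partial_jf_i$, since the hypotheses
then hold for the sequence $\partial_jf_i$ too. Let $2\ell$ be the side of $Q$,
and let $0<\tau\leq\ell$. From any point of $Q$ one can move a distance $\tau$
within $Q$, in at least one direction parallel to the $j$-th axis. So Taylor's
formula gives
\[
 \max|\partial_jf_i|\leq\frac2\tau\max|f_i|+\frac\tau2\max|\partial_j^2f_i| .
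\]
With $\tau=\ell\theta^{2^{i-1}}$, the right side is $O(L^i\theta^{2^{i-1}})$ for
some constant $L$. This is $O\bigl((\theta^{1/4})^{2^i}\bigr)$.
\end{proof}

\subsection*{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

By Example~\ref{ex:two}, both theorems concern a unital splitting $\eta$ whose
effect is a near representation. By Proposition~\ref{prop:C0}, its iterates are
defined and have a multiplicative pointwise limit. Given an arrow, choose $B$ as
in that proposition, and then a closed coordinate cube $Q$ around the arrow that
lies in one of the sets $K\cap Q_\alpha$. Let $f_i$ be a component of
$\eta^{(i+1)}-\eta^{(i)}$ on $Q$. The first hypothesis of Lemma~\ref{lem:interp}
is Proposition~\ref{prop:C0}(i). The second follows from
Lemma~\ref{lem:growth}, which gives $N_r(\eta^{(i)})\leq\kappa^iN_r(\eta)$.
Hence every series $\sum_i\partial^\beta f_i$ converges uniformly on $Q$, at a
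doubly exponential rate. The limit is therefore smooth, and the iterates
converge to it in the $C^\infty$ topology.\qed

\section{Extension along an invariant submanifold}\label{sec:ext}

The proof of Theorem~\ref{thm:ext} in \cite[\S7]{T14} constructs a metric
adapted to both given connections, corrects the normal part of a connection by
hand where the orbit dimension is constant, selects a special Haar system, and
proceeds by induction on the orbit dimension. We keep from it only the passage
from ``multiplicative over an invariant set'' to ``nearly effective around it''
\cite[Proposition~7.2]{T14}, which we reprove in Step~3. The rest is replaced by
the identity \eqref{eq:cov}. From now on $\V=T\G$.

\begin{lem}\label{lem:shrink}
Let $S\subset M$ be invariant, and let $O\subset\G_2$ be an open set containing
$(\G|S)_2$. Then $(\G|V)_2\subset O$ for some open $V\supset S$. Likewise, any
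open $\varOmega\subset\G$ that contains $\G|S$ contains $\G|V$ for some open
$V\supset S$.
\end{lem}

\begin{proof}
Choose a proper continuous function $f:M\to[0,\infty)$. Let
$x_0,x_1,x_2:\G_2\to M$ send $(g,h)$ to $tg$, $sg$, $sh$. Let $F_j$ be the
closed set of those pairs outside $O$ at which $f(x_j)$ is the largest of the
three numbers $f(x_0),f(x_1),f(x_2)$. If a pair in $F_j$ has $x_j$ in a given
compact set, then all three of its points lie in a fixed compact set. By the
properness of $\G$, the map $x_j:F_j\to M$ is thus proper, and its image is
closed. The image misses $S$, because $S$ is invariant. The $F_j$ cover
$\G_2\smallsetminus O$, so we may take $V=M\smallsetminus\bigcup_jx_j(F_j)$. For
the last assertion, take $O=\{(g,h):g\in\varOmega\}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:ext}}

Put $S=C\cup Z$. Call a connection on $\G|V$, with $V\supset S$ open,
\emph{admissible} if it induces $\varTheta$ along $Z$ and equals $\varPhi$ over
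an open neighborhood of $C$ in $U\cap V$. Admissibility survives when $V$ is
shrunk around $S$. We want an admissible multiplicative connection. For
$x\in Z$, the target map sends $s^{-1}(x)$ into $Z$, so that
\begin{equation}\label{eq:anchor}
 \rho(A_x)\subset T_xZ .
\end{equation}

\step{Step 0; averaging preserves admissibility.}
Let $\eta$ be admissible and non-degenerate on $\G|V$, and take any normalized
Haar system on $\G|V$. If $g\in\G|Z$ and $tk=sg$, then $k\in\G|Z$, and
\begin{equation}\label{eq:alongZ}
 (\eta_{gk}\eta_k^{-1})\,|\,T_{sg}Z=\varTheta_{gk}\varTheta_k^{-1}=\varTheta_g .
\end{equation}
So $\hat\eta$ induces $\varTheta$. By Lemma~\ref{lem:adj}(b), $\eta$ equals
$\varPhi$ over an \emph{adjusted} open neighborhood of $C$. Over it, the
integrand of \eqref{eq:avg} is $\varPhi_{gk}\varPhi_k^{-1}=\varPhi_g$ whenever
$sk\in P$. So $\hat\eta$ equals $\varPhi$ over the same neighborhood. Hence
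$\hat\eta$ is admissible, and so is the limit of the iterates of $\eta$, if it
exists.

\step{Step 1; an admissible non-degenerate connection.}
Choose an open set $W$ with $C\subset W\subset\overline W\subset U$. Consider
the following two conditions on a local section $\eta$ of $J$, imposed at the
points of its domain:
\[
 \eta_g=\varPhi_g\quad\text{if }g\in\G|W,\qquad\qquad
 \eta_g\,|\,T_{sg}Z=\varTheta_g\quad\text{if }g\in\G|Z .
\]
On $\G|U$ they are satisfied by $\varPhi$. An arrow of $\G|S$ outside $\G|U$
lies in $\G|Z$ and has a neighborhood that misses $\G|\overline W$, so near it
only the second condition matters. To meet that condition, take local
coordinates on $M$ in which $TZ$ is spanned by $\partial_1,\dots,\partial_m$.
Extend $\varTheta\partial_1,\dots,\varTheta\partial_m$ locally from the
submanifold $s^{-1}(Z)$ to $s$-lifts of $\partial_1,\dots,\partial_m$, and lift
the other coordinate fields arbitrarily. Both conditions are preserved by convex
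combinations. A partition of unity therefore gives a solution $\eta$ on an open
neighborhood of $\G|S$.

Over $C$ the lifts $\eta_g=\varPhi_g$ are invertible. Let $g\in\G|Z$ and $x=sg$.
Since $\varTheta$ is multiplicative, the map
$D=\eta_{g^{-1}}\eta_g-\mathbf 1_x:T_xM\to A_x$ vanishes on $T_xZ$. So
$(\rho D)^2=0$ by \eqref{eq:anchor}, and $\lambda_{g^{-1}}\lambda_g=\id+\rho D$
is invertible. Hence $\eta_g$ is invertible for every $g\in\G|S$. By
Lemma~\ref{lem:shrink}, $\eta$ restricts to an admissible non-degenerate
connection on some $\G|V$.

\step{Step 2; one averaging.}
Take a normalized Haar system on $\G|V$. The connection $\hat\eta$ is unital,
and it is admissible by Step~0. We claim that its defect $\hat R$ vanishes on
$(\G|S)_2$. Over $C$ this holds because $\hat\eta=\varPhi$ there. Let
$(g,h)\in(\G|Z)_2$. By \eqref{eq:alongZ} and \eqref{eq:step}, the bracket in
\eqref{eq:cov} vanishes on $T_{sg}Z$. By \eqref{eq:anchor}, the other factor
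$\rho\Delta(h,k)$ takes its values in $T_{th}Z=T_{sg}Z$. So the integrand is
zero, and $\hat R(g,h)=0$ on the whole of $T_{sh}M$. In particular, the effect
$\hat\lambda$ of $\hat\eta$ is a representation of $\G|S$ on $TM|S$.

\step{Step 3; recursive averaging.}
Starting from any Riemannian metric on $V$, define a smooth quadratic form by
\[
 |v|_*^2=\int_{tk=x}|\hat\lambda_{k^{-1}}v|^2\,dk,\qquad v\in T_xM,\ x\in V.
\]
By Step~2 it is positive definite at the points of $S$, and by Step~2 and left
invariance it is preserved by $\hat\lambda_g$ for all $g\in\G|S$. Shrink $V$ so
that it is a Riemannian metric. For this metric, the inequalities
\[
 \|\hat\lambda_g\|<2,\qquad
 \|\hat\lambda_{gh}-\hat\lambda_g\hat\lambda_h\|<\tfrac1{36}
\]
define an open subset of $(\G|V)_2$ that contains $(\G|S)_2$. By
Lemma~\ref{lem:shrink}, we may shrink $V$ again so that they hold on all of
$(\G|V)_2$. Then $b\leq2$ and $c\leq\frac1{36}\leq\frac19b^{-2}$ over $V$, so
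$\hat\eta$ is nearly effective on $\G|V$. Take any normalized Haar system on
this groupoid. By Theorem~\ref{thm:B}, the iterates of $\hat\eta$ converge to a
multiplicative connection on $\G|V$. By Step~0, this connection is
admissible.\qed

\appendix
\section{Normalized Haar systems}\label{sec:haar}

For completeness we recall the standard construction of these systems; compare
\cite{Crainic,Tu}. Left translation of a metric on $\ker Tt$ along the units
gives a smooth, positive, left invariant density $\mu$ along the $t$-fibers.
Exhaust $M$ by compact sets $K_n\subset\operatorname{int}K_{n+1}$, with
$K_n=\emptyset$ for $n\leq0$. The saturation of an open set is open, and by
properness that of a compact set is closed. So
$L_n=K_n\smallsetminus\G(\operatorname{int}K_{n-1})$ is compact and misses the
closed set $\G K_{n-2}$. Choose a smooth function $\psi_n\geq0$ that is positive
on $L_n$ and has compact support disjoint from $\G K_{n-2}$. The sum
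$\psi=\sum_n\psi_n$ is locally finite, and its support meets the saturation of
any compact set in a compact set. Every orbit meets $L_n$ for the least $n$ such
that it meets $K_n$. Hence $I(x)=\int\psi(sk)\,d\mu_x(k)$ is smooth, positive
and constant on orbits. With $\chi=\psi/I$, the measures $(\chi\circ s)\mu_x$
form a normalized Haar system.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Blaom}
A.~D. Blaom.
Cartan connections on Lie groupoids and their integrability.
\emph{SIGMA}, 12(114):1--26, 2016.

\bibitem{Crainic}
M.~Crainic.
Differentiable and algebroid cohomology, van Est isomorphisms, and
characteristic classes.
\emph{Comment. Math. Helv.}, 78:681--721, 2003.

\bibitem{CSS}
M.~Crainic, M.~A. Salazar, and I.~Struchiner.
Multiplicative forms and Spencer operators.
\emph{Math. Z.}, 279:939--979, 2015.

\bibitem{GM}
A.~Gracia-Saz and R.~A. Mehta.
VB-groupoids and representation theory of Lie groupoids.
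\emph{J. Symplectic Geom.}, 15(3):741--783, 2017.

\bibitem{GKOS}
M.~Grosser, M.~Kunzinger, M.~Oberguggenberger, and R.~Steinbauer.
\emph{Geometric theory of generalized functions with applications to general
relativity}.
Kluwer, Dordrecht, 2001.

\bibitem{GKR}
K.~Grove, H.~Karcher, and E.~A. Ruh.
Group actions and curvature.
\emph{Invent. Math.}, 23:31--48, 1974.

\bibitem{Kazhdan}
D.~Kazhdan.
On $\varepsilon$-representations.
\emph{Israel J. Math.}, 43:315--323, 1982.

\bibitem{Landau}
E.~Landau.
Einige Ungleichungen f\"ur zweimal differentiierbare Funktionen.
\emph{Proc. London Math. Soc. (2)}, 13:43--49, 1914.

\bibitem{Moser}
J.~Moser.
A rapidly convergent iteration method and non-linear partial differential
equations, I.
\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 20:265--315, 1966.

\bibitem{Obster}
L.~Obster.
Fat Lie theory.
arXiv:2603.08176, 2026.

\bibitem{T14}
G.~Trentinaglia.
A fast convergence theorem for nearly multiplicative connections on proper Lie
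groupoids.
arXiv:1403.2071, 2014. Numbering refers to the revised version.

\bibitem{T22}
G.~Trentinaglia.
Proper Cartan groupoids: reduction to the regular case.
arXiv:2210.00323, 2022.

\bibitem{T24}
G.~Trentinaglia.
Almost representations of groupoids on Banach bundles.
arXiv:2406.00728, 2024.

\bibitem{Tu}
J.~L. Tu.
La conjecture de Novikov pour les feuilletages hyperboliques.
\emph{$K$-Theory}, 16(2):129--184, 1999.

\bibitem{Zung}
N.~T. Zung.
Proper groupoids and momentum maps: linearization, affinity, and convexity.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 39(5):841--869, 2006.

\end{thebibliography}
}
\end{document}
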